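# Discrete Radon transforms without the Ionescu–Wainger multiplier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Mirek, Stein and Trojan on vector-valued maximal inequalities for discrete polynomial averages and truncated singular Radon transforms. The proof covers all $1<p<\infty$, with constants independent of the coefficients of the polynomial. It replaces the Ionescu–Wainger multiplier theorem by Plancherel's theorem and two elementary inequalities for products of functions. The associated pointwise ergodic theorem follows from the same argument.

## 1. Introduction

Let $P:\mathbb Z^k\to\mathbb Z^{d_0}$ be a polynomial map of degree at most $D$, with integer coefficients and $P(0)=0$. Let $K\in C^1(\mathbb R^k\setminus\{0\})$ satisfy

$$|y|^k|K(y)|+|y|^{k+1}|\nabla K(y)|\le1\qquad(|y|\ge1),\tag{1}$$

$$\sup_{\lambda\ge1}\Big|\int_{1\le|y|\le\lambda}K(y)\,dy\Big|\le1.\tag{2}$$

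Put $K(0)=0$. For a measure-preserving action $(S^n)_{n\in\mathbb Z^{d_0}}$ on a $\sigma$-finite space $X$, define

$$M_Nf=N^{-k}\sum_{y\in\{1,\dots,N\}^k}f\circ S^{P(y)},\qquad T_Nf=\sum_{y\in\{-N,\dots,N\}^k}K(y)\,f\circ S^{P(y)}.$$

The discrete Radon operators are the case $X=\mathbb Z^{d_0}$, $S^nx=x-n$.

**Theorem 1** (Mirek–Stein–Trojan [MST]). *Let $1<p<\infty$.*

*(i) If (1) and (2) hold, then for every sequence $(f_t)$,*

$$\Big\|\Big(\sum_t\sup_N|M_Nf_t|^2\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_t\sup_N|T_Nf_t|^2\Big)^{1/2}\Big\|_p\le C_{p,k,D}\Big\|\Big(\sum_t|f_t|^2\Big)^{1/2}\Big\|_p.$$

*(ii) If (1) holds and $\int_{t'<|y|_\infty\le t}K=0$ for all $0<t'\le t$, then for every $f\in L^p(X)$ the sequence $T_Nf$ converges almost everywhere to a function in $L^p(X)$.*

This contains all four theorems stated in the introduction of [MST].

### Previous proofs

Bourgain [B] proved the scalar inequality for $M_N$ when $k=d_0=1$, and Mirek and Trojan [MT] treated higher dimensions. Ionescu and Wainger [IW] proved that the untruncated singular transform is bounded for all $1<p<\infty$. For this they introduced their theorem on $\ell^p$ multipliers supported near many rational points. That theorem is the main input of [MST], and of the streamlined treatment by Mirek, Stein and Zorin-Kranich [MSZ].

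The proof of the multiplier theorem was refined in [M, MSZ], clarified by Pierce [P], simplified by Tao [T], and adapted to canonical fractions in [KMPWW]. The most economical route to results like Theorem 1 that I know is due to Kosz, Mirek, Słomian and Zhang [KMSZ]. It rests on a weighted form of the same multiplier theorem. The recent $TT^*$ proof in [LMS] concerns averages on $\ell^2$.

Thus every proof of Theorem 1 known to me uses the multiplier theorem. Even Tao's simplified proof of that theorem needs a classification of denominators by their prime factors, two orthogonality arguments (for denominators and for numerators), a sunflower estimate, and a square function inequality of Rubio de Francia type.

### What is new

The new contribution is a proof that needs none of this machinery. In particular, it never requires a nontrivial $\ell^p$ bound for the projection onto the major arcs.

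Here is the idea. Let $u$ be the sum of the dyadic pieces of the singular transform of $f=1_E$ at scales $2^j$, $J\le j<2J$. Let $g$ be a single polynomial average of $f$ at a much smaller scale. Up to small errors in $\ell^2$,

$$g(x)\approx\sum_\alpha e^{2\pi i\alpha\cdot x}a_\alpha(x),\qquad u(x)\approx\sum_\alpha e^{2\pi i\alpha\cdot x}Ha_\alpha(x).$$

Here the $\alpha$ are rational, the $a_\alpha$ vary slowly, and $H$ is a sampled continuous singular integral. The function $g$ is bounded for free. If we replace $x$ in the phases by an independent variable, the second sum is just $H$ applied to the first.

This change preserves the $L^2$ norms of products. We show that it therefore preserves, in both directions, the property of being nearly bounded up to a tiny $L^2$ error. This is Section 3.

The rest is a short arrangement of known methods. We also dispense with the logarithmic Weyl estimate and the separate $\ell^2$ maximal theorem of [MST]. No result of [MST] is assumed. We do not reprove the multiplier theorem itself, which has other uses.

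Several ideas are borrowed. Multiplying approximations taken on successively larger sets of major arcs is a device of Bourgain [B, §7], who used it for positive averages. The independent phase variable is a finite version of the adelic model of [KMT, T]. The factorial moduli and the Rademacher–Menshov argument in Section 4 follow [B, MSW, MT, MST].

## 2. Preliminaries

### Notation

Let $\Gamma=\{\gamma\in\mathbb N_0^k:1\le|\gamma|\le D\}$, $d=\#\Gamma$ and $y^\Gamma=(y^\gamma)_{\gamma\in\Gamma}$. On $\mathbb R^d$ we write $|\cdot|$ for the maximum norm, and we put $R\circ\theta=(R^{|\gamma|}\theta_\gamma)_\gamma$. Thus $|R\circ\theta|\ge R|\theta|$ for $R\ge1$. Implied constants may depend on $k,D$ and on the exponents under discussion ($p,r,\varepsilon,A$).

Put $e(t)=e^{2\pi it}$ and $\hat f(\xi)=\sum_xf(x)e(-x\cdot\xi)$, and similarly on $\mathbb R^d$. The operator with multiplier $m$ is $\operatorname{Op}(m)$, its kernel is $\check m$, and its $L^p$ norm is $\|m\|_{p\to p}$. For a sequence of multipliers, $\mathcal M_p(m_j:j\in I)$ denotes the best constant $C$ in

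$$\Big\|\Big(\sum_t\sup_n\Big|\sum_{j\in I,\,j\le n}\operatorname{Op}(m_j)f_t\Big|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_t|f_t|^2\Big)^{1/2}\Big\|_p.$$

A *bump at scale* $R\ge1$ is a function $\kappa$ on $\mathbb R^k$ that vanishes for $|y|\ge R$ and has Lipschitz constant at most $R^{-k-1}$. In particular $|\kappa|\le R^{-k}$. For $\alpha\in\mathbb Q^d$, let $q=q(\alpha)$ be the least common denominator of its coordinates. Define

$$W_\kappa(\xi)=\sum_{y\in\mathbb Z^k}\kappa(y)e(-\xi\cdot y^\Gamma),\qquad I_\kappa(\theta)=\int\kappa(y)e(-\theta\cdot y^\Gamma)\,dy,$$

$$G(\alpha)=q^{-k}\sum_{y\in(\mathbb Z/q\mathbb Z)^k}e(-\alpha\cdot y^\Gamma).$$

Call $(K_j)_{j\ge1}$ *admissible* if each $K_j$ is a bump at scale $2^j$ with $\int K_j=0$. Changing the signs of some $K_j$ preserves admissibility. We fix an admissible sequence and put $m_j=W_{K_j}$. In Section 5 we deduce Theorem 1 from the following statement and its proof.

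**Theorem 2.** *For $1<p<\infty$ we have $\mathcal M_p(m_j:j\ge1)\lesssim1$, uniformly over admissible sequences.*

### Classical inputs

We use the three standard estimates of the circle method.

* **(W)** *Weyl's inequality* ([SW1, Proposition 3], [MSZ, Theorem A.1]). For each $\sigma>0$ there is $c>0$ with the following property. Suppose that for some $\gamma$ we have $|\xi_\gamma-a/q|\le q^{-2}$, where $(a,q)=1$ and $R^\sigma\le q\le R^{|\gamma|-\sigma}$. Then $|\sum_{y\in\Omega\cap\mathbb Z^k}e(\xi\cdot y^\Gamma)|\lesssim_\sigma R^{k-c}$ for every convex $\Omega\subset\{|y|\le R\}$.
* **(G)** *Complete sums* ([SW1], [MSZ]). For some $c>0$, $|G(\alpha)|\lesssim q(\alpha)^{-c}$.
* **(V)** *Van der Corput's estimate* ([SW2, Proposition 2.1], extended to Lipschitz amplitudes by mollification). For some $c>0$, every bump at scale $R$ satisfies $|I_\kappa(\theta)|\lesssim(1+|R\circ\theta|)^{-c}$.

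We also use the following textbook results: the Calderón–Zygmund theorem for nonisotropic dilations [S, Chapter I], the Fefferman–Stein maximal inequality on $\mathbb R$, Khintchine's inequality in Hilbert space, the interpolation theorems of Riesz–Thorin and Marcinkiewicz, and the Marcinkiewicz–Zygmund theorem (MZ). The last says that a bounded linear operator on $L^p$ is bounded on $L^p(\ell^2)$ with the same norm. Riesz–Thorin is used in this form:

* **(I)** Let $\lambda\ge1$ and $c>0$. If $\|m\|_\infty\lesssim\lambda^{-c}$, and $\|m\|_{p\to p}\lesssim\lambda^\varepsilon$ for all $1<p<\infty$ and $\varepsilon>0$, then for each such $p$ we have $\|m\|_{p\to p}\lesssim\lambda^{-c_p}$ with $c_p>0$.

### The major arc approximation

Fix a tensor product $\eta$ of smooth functions with $1_{\{|\theta|\le1\}}\le\eta\le1_{\{|\theta|<2\}}$, and let $\eta_\rho(\theta)=\eta(\theta/\rho)$. The rapid decay of $\check\eta$ gives

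$$\sup_{x\in\mathbb R^d}\ Q^d\sum_{y\in Q\mathbb Z^d}|\check\eta_\rho(x-y)|\lesssim1\qquad\text{if }Q\rho\le1.\tag{3}$$

For a $\mathbb Z^d$-periodic set $\Sigma\subset\mathbb Q^d$, write

$$[\phi]_\Sigma(\xi)=\sum_{\alpha\in\Sigma}\phi(\xi-\alpha),\qquad[\phi]^G_\Sigma(\xi)=\sum_{\alpha\in\Sigma}G(\alpha)\phi(\xi-\alpha).$$

The set $\mathcal R_N=\{\alpha:q(\alpha)\le N\}$ is $N^{-2}$-separated and has at most $N^{d+1}$ points modulo $\mathbb Z^d$.

**Lemma 3.** *There is $\delta\in(0,1)$ such that the following holds. If $\kappa$ is a bump at scale $R$, $N\ge1$, and $R^{-3/4}\le\rho\le(4N^2)^{-1}$, then, uniformly in $\xi$,*

$$W_\kappa=[I_\kappa\eta_\rho]^G_{\mathcal R_N}+O(N^{-\delta}),\qquad W_\kappa=W_\kappa\,[\eta_\rho]_{\mathcal R_N}+O(N^{-\delta}).$$

*Proof.* Note that $N\le R$, and that each bracket has at most one nonzero term at any $\xi$. Say that $\xi$ is *close to* $\alpha$ if $q(\alpha)\le R^{1/4}$ and $|R\circ(\xi-\alpha)|\le R^{1/4}$. In that case $\kappa(y)e(-(\xi-\alpha)\cdot y^\Gamma)$ has Lipschitz constant $O(R^{-k-3/4})$. Split $y$ into classes modulo $q(\alpha)$ and compare each sum with an integral. This gives

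$$W_\kappa(\xi)=G(\alpha)I_\kappa(\xi-\alpha)+O(R^{-1/2}).\tag{4}$$

Suppose next that $\xi$ is close to no rational point, and let $\sigma=1/(4d)$. Dirichlet's theorem gives reduced fractions $a_\gamma/q_\gamma$ with $q_\gamma\le R^{|\gamma|-\sigma}$ and $|\xi_\gamma-a_\gamma/q_\gamma|\le q_\gamma^{-1}R^{\sigma-|\gamma|}$. Some $q_\gamma$ exceeds $R^\sigma$, since otherwise $\xi$ would be close to $(a_\gamma/q_\gamma)_\gamma$. So (W) applies. Cut the ball $\{|y|\le R\}$ by a grid of side $R^{1-c'}$, where $c'=c/(k+1)$, and replace $\kappa$ by one of its values on each piece. We get $|W_\kappa(\xi)|\lesssim R^{-c'}+R^{kc'-c}\lesssim R^{-c'}$.

Now if $\xi$ is close to some $\alpha\in\mathcal R_N$, then $\eta_\rho(\xi-\alpha)=1$, and both claims follow, the first from (4). Otherwise $W_\kappa(\xi)=O(N^{-\delta})$, either by (4) and (G) or by the last paragraph. In that case any nonzero term of $[I_\kappa\eta_\rho]^G_{\mathcal R_N}(\xi)$ is also $O(R^{-\delta})$, by (G) or (V). ∎

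Decrease $\delta$ so that (G) and (V) also hold with exponent $\delta$. Group the indices $j\ge128$ into *blocks* $[J,2J)$, where $J=2^s$ and $s\ge7$. For each block put

$$\rho=2^{-J/4},\qquad L=2^{\sqrt J},\qquad\phi_j=I_{K_j}\eta_\rho\quad(J\le j<2J).$$

Then $4\rho L^2\le1$. Moreover, $L$ grows faster than every power of $J$, and $1/\rho$ grows faster than every power of $L$. Lemma 3 gives

$$m_j=[\phi_j]^G_{\mathcal R_L}+O(L^{-\delta}).\tag{5}$$

From (V) and $\int K_j=0$ we get

$$|\phi_j(\theta)|\lesssim\min\big(|2^j\circ\theta|,\,|2^j\circ\theta|^{-\delta}\big),\qquad\text{and hence}\qquad\sum_j|\phi_j|\lesssim1.\tag{6}$$

### The continuous model

The next lemma combines the known continuous theory [DR, RRT] with the sampling principle of [MSW]. We include a proof.

**Lemma 4.** *For each block, each integer $1\le Q\le L$ and each $1<p<\infty$,*

$$\mathcal M_p\big([\phi_j]_{Q^{-1}\mathbb Z^d}:j\ge J\big)\lesssim1.$$

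*Proof.* We may assume that only finitely many $K_j$ are nonzero. We first show that $\mathcal M_p(\phi_j:j\ge J)\lesssim1$ on $\mathbb R^d$.

Put $\zeta_i(\theta)=\eta(2^i\circ\theta)$ and $\psi_i=\zeta_i-\zeta_{i+1}$. Then $\sum_{i\in\mathbb Z}\psi_i=1$ off the origin, and $|2^i\circ\theta|\simeq1$ on the support of $\psi_i$. Fix $l\in\mathbb Z$, restrict $j\ge J$ to one class modulo 3, and let $U=\sum_j\phi_j\psi_{j+l}$. By (6), $\|U\|_\infty\lesssim2^{-\delta|l|}$.

Use the subadditive gauge $\|x\|=\max_\gamma|x_\gamma|^{1/|\gamma|}$. Since

$$\check\phi_j(x)=\int K_j(y)\check\eta_\rho(x-y^\Gamma)\,dy,\tag{7}$$

where $\rho\ge2^{-j}$ belongs to the block containing $j$, the kernels $k_j=\check\phi_j*\check\psi_{j+l}$ satisfy

$$\int|k_j|\lesssim1,\qquad\int\|x\|\,|k_j(x)|\,dx\lesssim2^{j+|l|},\qquad\int|k_j(x-h)-k_j(x)|\,dx\lesssim2^{-j-l}\|h\|.$$

Therefore

$$\sum_j\int_{\|x\|>2\|h\|}|k_j(x-h)-k_j(x)|\,dx\lesssim\sum_j\min\Big(1,\frac{2^{j+|l|}}{\|h\|},\frac{\|h\|}{2^{j+l}}\Big)\lesssim1+|l|.$$

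The Calderón–Zygmund theorem gives $\|U\|_{p\to p}\lesssim1+|l|$. By (I), $\|U\|_{p\to p}\lesssim2^{-c_p|l|}$.

We have $\zeta_i\zeta_{i'}=\zeta_{i'}$ for $i<i'$. So for $n$ in our class modulo 3, the tail $\sum_{j\ge n}\phi_j\psi_{j+l}$ equals $\zeta_{n+l-1}U$. The operators $\operatorname{Op}(\zeta_i)$ are uniformly dominated by a composition of $d$ one-dimensional Hardy–Littlewood maximal operators. The Fefferman–Stein inequality and (MZ) thus bound $\mathcal M_p$ of the sequence $(\phi_j\psi_{j+l})_j$ by $O(2^{-c_p|l|})$. Summing over $l$ and the three classes proves the claim on $\mathbb R^d$.

The kernel of $[\phi_j]_{Q^{-1}\mathbb Z^d}$ is $Q^d\check\phi_j1_{Q\mathbb Z^d}$. It acts separately on each coset of $Q\mathbb Z^d$, so it suffices to consider $f$ on $Q\mathbb Z^d$. Give each point of this lattice mass $Q^d$, and let $w=\check\eta_{1/Q}$. Since $w*\check\phi_j=\check\phi_j$, the operator is the composition of

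$$f\mapsto Q^d\sum_{y\in Q\mathbb Z^d}f(y)w(\cdot-y),\qquad\text{then}\quad\operatorname{Op}(\phi_j),\qquad\text{then}\quad F\mapsto(w*F)|_{Q\mathbb Z^d}.$$

By Schur's test, (3) and $\|w\|_1\lesssim1$, the first and last maps have norm $O(1)$ on $L^p$ with values in any Banach space. The lemma follows. ∎

## 3. The key estimate

**Proposition 5.** *For $1<p<\infty$ and $\varepsilon>0$,*

$$\Big\|\sum_{J\le j<2J}m_j\Big\|_{p\to p}\lesssim J^\varepsilon.$$

For a function $v$ on a measure space, define its *excess over $B$* by

$$\operatorname{ex}_B(v)=\|(|v|-B)_+\|_2.$$

Clearly $|\operatorname{ex}_B(v)-\operatorname{ex}_B(w)|\le\|v-w\|_2$. The following lemma takes the place of the multiplier theorem.

**Lemma 6.** *For $B\ge1$ and any functions $v_1,\dots,v_r,w,w_1,\dots,w_r$,*

$$\|v_1\cdots v_r\|_2\le B^{r-1}\Big(\|v_1\|_2+\sum_{i=2}^r\|v_1\cdots v_{i-1}\|_\infty\operatorname{ex}_B(v_i)\Big),\tag{a}$$

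$$\operatorname{ex}_B(w)\le B^{1-r}\|w_1\cdots w_r\|_2+\sum_{i=1}^r\|w-w_i\|_2.\tag{b}$$

*Proof.* For (a), iterate the inequality $\|hv\|_2\le B\|h\|_2+\|h\|_\infty\operatorname{ex}_B(v)$. For (b), let $w_0=\min_i|w_i|$. Then $|w|\le w_0+\sum_i|w-w_i|$, and $(w_0-B)_+\le B^{1-r}w_0^r\le B^{1-r}|w_1\cdots w_r|$. ∎

*Proof of Proposition 5.* Let $E\subset\mathbb Z^d$ be finite and nonempty, and let $f=1_E$. Give each point of $\mathbb Z^d$ mass $1/\#E$. Then $\|f\|_2=\|f\|_\infty=1$, and operator norms on each $L^p$ are unchanged.

Let $\omega$ be a fixed smooth probability density supported in the unit ball of $\mathbb R^k$, rescaled to the ball of radius $R=2^{J/2}$. It is a bounded multiple of a bump at scale $R$. Put

$$u=\sum_{J\le j<2J}\operatorname{Op}(m_j)f,\qquad g=\operatorname{Op}(W_\omega)f,\qquad\phi=\sum_{J\le j<2J}\phi_j,\qquad H=\operatorname{Op}([\phi]_{\mathbb Z^d}).$$

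The triangle inequality gives $\|u\|_\infty\lesssim J$ and $\|g\|_\infty+\|g\|_2\lesssim1$. By Lemma 4 with $Q=1$, the operator $H$ has norm $O(1)$ on $L^p$ for $1<p<\infty$. By (7) and (3), it has norm $O(J)$ on $L^\infty$.

For $\alpha\in\mathcal R_L/\mathbb Z^d$, define the amplitude $a_\alpha$ on $\mathbb Z^d$ by

$$\hat a_\alpha(\theta)=\eta_\rho(\theta)\hat g(\alpha+\theta),\qquad|\theta|\le\tfrac12.$$

By (3), $\|a_\alpha\|_\infty\lesssim1$. Let $Z=(\mathbb Z/\lfloor L\rfloor!\,\mathbb Z)^d$, with the uniform probability measure. For real $1\le N\le L$, define functions on $\mathbb Z^d$ and on $Z\times\mathbb Z^d$ by

$$\begin{aligned}g_N(x)&=\sum e(\alpha\cdot x)\,a_\alpha(x),&\qquad\tilde g_N(z,x)&=\sum e(\alpha\cdot z)\,a_\alpha(x),\\u_N(x)&=\sum e(\alpha\cdot x)\,Ha_\alpha(x),&\tilde u_N(z,x)&=\sum e(\alpha\cdot z)\,Ha_\alpha(x).\end{aligned}$$

All four sums run over $\alpha\in\mathcal R_N/\mathbb Z^d$. Note that $\tilde u_N=H\tilde g_N$, with $H$ acting in $x$.

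**Step 1. Approximation in $L^2$.** We claim that

$$\|g-g_N\|_2\lesssim N^{-\delta},\qquad\|u-u_L\|_2\lesssim JL^{-\delta}.\tag{8}$$

Lemma 3 applies to $\omega$, because $\rho=R^{-1/2}$. Since $\hat g_N=[\eta_\rho]_{\mathcal R_N}W_\omega\hat f$, it gives the first bound. It also gives

$$\hat u_L=[\phi\eta_\rho]_{\mathcal R_L}W_\omega\hat f=\big([\phi\eta_\rho^2I_\omega]^G_{\mathcal R_L}+O(L^{-\delta})\big)\hat f.$$

As $\int\omega=1$, we have $|1-\eta_\rho^2I_\omega|(\theta)\lesssim\min(1,|R\circ\theta|)\le|R\circ\theta|^\delta$. By (6), $|\phi(\theta)|\lesssim J(2^{J/2}|R\circ\theta|)^{-\delta}$. Hence $\phi\eta_\rho^2I_\omega=\phi+O(JL^{-\delta})$. Comparison with (5) proves the second bound.

**Step 2. Changing the phase variable preserves the $L^2$ norms of products.** Let $r\ge1$ and suppose that $4r\rho L^{2r}\le1$. This always holds for $r=1$, and it holds for any fixed $r$ once $J$ is large. Let $\Sigma_1,\dots,\Sigma_r\subset\mathcal R_L/\mathbb Z^d$, and let $c_\alpha\in L^2(\mathbb Z^d)$ have Fourier support in $\{|\theta|\le2\rho\}$. Then

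$$\Big\|\prod_{i=1}^r\sum_{\alpha\in\Sigma_i}e(\alpha\cdot x)c_\alpha(x)\Big\|_{L^2(\mathbb Z^d)}=\Big\|\prod_{i=1}^r\sum_{\alpha\in\Sigma_i}e(\alpha\cdot z)c_\alpha(x)\Big\|_{L^2(Z\times\mathbb Z^d)}.\tag{9}$$

Indeed, the two products expand as $\sum_\beta e(\beta\cdot x)h_\beta(x)$ and $\sum_\beta e(\beta\cdot z)h_\beta(x)$, with the same functions $h_\beta$. Here $\beta$ runs over the distinct values of $\alpha_1+\dots+\alpha_r$ modulo $\mathbb Z^d$. These have $q(\beta)\le L^r$, so they are $L^{-2r}$-separated. Each $h_\beta$ has Fourier support in $\{|\theta|\le2r\rho\}$. So the terms of the first sum are orthogonal by Plancherel's theorem. The terms of the second are orthogonal in $z$. Both sides of (9) therefore equal $(\sum_\beta\|h_\beta\|_2^2)^{1/2}$.

It follows that each of the four families $v_N=g_N,\tilde g_N,\tilde u_N,u_N$ satisfies

$$\|v_N\|_2\lesssim1,\qquad\|v_N-v_L\|_2\lesssim N^{-\delta},\qquad\|v_N\|_\infty\lesssim JN^{d+1}.\tag{10}$$

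The last bound is the triangle inequality. The first two hold for $g_N$ by (8). They pass to $\tilde g_N$ by (9) with $r=1$, to $\tilde u_N$ because $H$ is bounded on $L^2$, and to $u_N$ by (9) again.

**Step 3. Transferring boundedness.** All our functions depend on the data $J$, $E$ and $(K_j)$. Call such a function $v$ *almost bounded* if, for all $\varepsilon>0$ and $A\ge1$,

$$\operatorname{ex}_{J^\varepsilon}(v)\le C_{\varepsilon,A}J^{-A}$$

with $C_{\varepsilon,A}$ independent of the data. By (8) and (10), all the functions concerned have $L^2$ norm $O(1)$. So it suffices to check this when $J$ is large in terms of $\varepsilon$ and $A$.

The function $g$ is bounded, so by (8) the function $g_L$ is almost bounded. We pass this property along the chain

$$g_L\ \longrightarrow\ \tilde g_L\ \longrightarrow\ \tilde u_L\ \longrightarrow\ u_L.$$

For each arrow, fix $\varepsilon$ and $A$, put $B=J^{\varepsilon/2}$, and choose an integer $r$ with $\varepsilon(r-1)/2\ge A$. Then $B^{1-r}\le J^{-A}$.

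*The first and third arrows.* Let $(v_N,w_N)$ be $(g_N,\tilde g_N)$ or $(\tilde u_N,u_N)$, and suppose that $v_L$ is almost bounded. Define

$$N_1=J^{A/\delta},\qquad N_i=(N_1\cdots N_{i-1})^{(d+2)/\delta}\quad(2\le i\le r).$$

These are fixed powers of $J$, so they lie in $[J,L]$ when $J$ is large. By (10) and the almost boundedness of $v_L$,

$$\|v_{N_1}\cdots v_{N_{i-1}}\|_\infty\lesssim N_i^{\delta},\qquad\operatorname{ex}_B(v_{N_i})\le\operatorname{ex}_B(v_L)+\|v_L-v_{N_i}\|_2\lesssim N_i^{-\delta}.$$

So (9) and Lemma 6(a) give

$$\|w_{N_1}\cdots w_{N_r}\|_2=\|v_{N_1}\cdots v_{N_r}\|_2\lesssim B^{r-1}.$$

Now apply Lemma 6(b) at height $B^2=J^\varepsilon$, and use (10):

$$\operatorname{ex}_{J^\varepsilon}(w_L)\lesssim B^{2(1-r)}B^{r-1}+N_1^{-\delta}\lesssim J^{-A}.$$

*The second arrow.* Truncate $\tilde g_L$ at height $B$. This gives $v$ with $|v|=\min(|\tilde g_L|,B)$ and $\|\tilde g_L-v\|_2=\operatorname{ex}_B(\tilde g_L)\lesssim J^{-A}$. Since $H$ is bounded on $L^2$ and on $L^{2r}$,

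$$\|\tilde u_L-Hv\|_2\lesssim J^{-A},\qquad\|(Hv)^r\|_2\lesssim\|v^r\|_2\lesssim B^{r-1}.$$

Lemma 6(b) at height $B^2$, with every $w_i$ equal to $Hv$, gives $\operatorname{ex}_{J^\varepsilon}(\tilde u_L)\lesssim J^{-A}$.

**Step 4. Conclusion.** By Step 3 and (8), $u$ is almost bounded. Also $\|u\|_2\lesssim1$ and $\|u\|_\infty\lesssim J$. Write $|u|=\min(|u|,J^\varepsilon)+(|u|-J^\varepsilon)_+$. For $2\le p<\infty$ we get

$$\|u\|_p^p\lesssim J^{\varepsilon(p-2)}\|u\|_2^2+J^{p-2}\operatorname{ex}_{J^\varepsilon}(u)^2\lesssim J^{\varepsilon p}.$$

In terms of counting measure, this says

$$\Big\|\sum_{J\le j<2J}\operatorname{Op}(m_j)1_E\Big\|_{\ell^p}\lesssim J^\varepsilon(\#E)^{1/p}\qquad(2\le p<\infty).$$

The Marcinkiewicz interpolation theorem, in the Stein–Weiss form that requires bounds only for indicator functions, proves the proposition for $2<p<\infty$. Convolution operators have the same norm on $\ell^p$ and $\ell^{p'}$, which gives $1<p<2$. The case $p=2$ follows by interpolation. ∎

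## 4. Proof of Theorem 2

Each $m_j$ has a kernel of $\ell^1$ norm $O(1)$, so we may ignore the indices $j<128$. For $s\ge7$ let

$$Q_s=\lfloor2^{s/4}\rfloor!,\qquad\Lambda_s=Q_s^{-1}\mathbb Z^d,$$

and let $\Lambda_6=\emptyset$. These sets increase with $s$. Since $n!\le2^{n^2}$, we have $Q_s\le L$ for the block $J=2^s$, and so $\mathcal R_{2^{s/4}}\subset\Lambda_s\subset\mathcal R_L$. By (G),

$$|G(\alpha)|\lesssim2^{-\delta s/4}\qquad(\alpha\notin\Lambda_{s-1}).\tag{11}$$

Define

$$\mu_{j,s}=[\phi_j]^G_{\Lambda_s\setminus\Lambda_{s-1}}\quad(j\ge2^s),\qquad\nu_j=m_j-[\phi_j]^G_{\Lambda_s}\quad(2^s\le j<2^{s+1}).$$

Then $m_j=\nu_j+\sum_{s\ge7,\ 2^s\le j}\mu_{j,s}$. The theorem therefore follows by summing over $s$ the estimate

$$\mathcal M_p(\mu_{j,s}:j\ge2^s)+\mathcal M_p(\nu_j:2^s\le j<2^{s+1})\lesssim s\,2^{-c_ps},\tag{12}$$

which we now prove.

**The first term.** Put $b_s=[\eta_{1/(4Q_s)}]^G_{\Lambda_s}$ and $b_s'=[\eta_{1/(4Q_s)}]^G_{\Lambda_{s-1}}$. For $j\ge2^s$, the function $\phi_j$ is supported in $\{|\theta|\le1/(4Q_s)\}$. Hence

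$$[\phi_j]^G_{\Lambda_s}=[\phi_j]_{\Lambda_s}b_s,\qquad\mu_{j,s}=[\phi_j]_{\Lambda_s}(b_s-b_s').\tag{13}$$

For $Q$ dividing $Q_s$, orthogonality of characters shows that the kernel of $[\eta_{1/(4Q_s)}]^G_{Q^{-1}\mathbb Z^d}$ is the average over $y\in(\mathbb Z/Q\mathbb Z)^k$ of

$$Q^d\,\check\eta_{1/(4Q_s)}(x)\,1_{\{x\equiv y^\Gamma\bmod Q\}}.$$

By (3), the kernels of $b_s$ and $b_s'$ therefore have $\ell^1$ norm $O(1)$. By (11), $\|b_s-b_s'\|_\infty\lesssim2^{-\delta s/4}$. So (I) gives $\|b_s-b_s'\|_{p\to p}\lesssim2^{-c_ps}$. Now (13), Lemma 4 and (MZ) bound the first term of (12).

**The second term.** Let $J=2^s$, and consider $\sum_{J\le j<2J}\pm\nu_j$ with arbitrary signs. By (5), (6) and (11), its supremum is $O(J^{-\delta/4}+JL^{-\delta})=O(J^{-\delta/4})$. Proposition 5, Lemma 4 and (13), applied to $(\pm K_j)$, show that its operator norm on $\ell^p$ is $O(J^\varepsilon)$. By (I),

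$$\Big\|\sum_{J\le j<2J}\pm\nu_j\Big\|_{p\to p}\lesssim2^{-c_ps}.\tag{14}$$

For $0\le i\le s$, let $\mathcal D_i$ be the partition of $[J,2J)$ into intervals of length $2^i$, and put $\nu_I=\sum_{j\in I}\nu_j$. Every initial segment of the block is a disjoint union of such intervals, with at most one from each $\mathcal D_i$. Hence

$$\Big(\sum_t\max_{J\le n<2J}\Big|\sum_{j=J}^n\operatorname{Op}(\nu_j)f_t\Big|^2\Big)^{1/2}\le\sum_{i=0}^s\Big(\sum_{I\in\mathcal D_i}\sum_t|\operatorname{Op}(\nu_I)f_t|^2\Big)^{1/2}.$$

By Khintchine's inequality, the $p$-th power of the $\ell^p$ norm of the $i$-th summand is at most a constant times

$$\mathbb E\,\Big\|\Big(\sum_t\Big|\operatorname{Op}\Big(\sum_{I\in\mathcal D_i}\pm\nu_I\Big)f_t\Big|^2\Big)^{1/2}\Big\|_p^p,$$

where the signs are independent and uniform. By (14) and (MZ), this is $O(2^{-pc_ps})\|(\sum_t|f_t|^2)^{1/2}\|_p^p$. Summing the norms over $i$ completes the proof of (12). ∎

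## 5. Proof of Theorem 1

### Transference

Write $P(y)=\mathsf P(y^\Gamma)$ with $\mathsf P:\mathbb Z^d\to\mathbb Z^{d_0}$ linear. Then $\tau^z=S^{\mathsf Pz}$ is a measure-preserving action of $\mathbb Z^d$. For a multiplier $m$ with summable kernel, put $m^\tau f=\sum_z\check m(z)f\circ\tau^z$. In particular,

$$W_\kappa^\tau f=\sum_y\kappa(y)f\circ S^{P(y)}.$$

Every $\mathcal M_p$ bound for such multipliers holds on $X$ with the same constant. This is Calderón's principle [C]. To see it, reduce by approximation to finitely many functions and finitely many kernels, all supported in $\{|z|\le a\}$. Apply the bound on $\mathbb Z^d$ to $z\mapsto f_t(\tau^{-z}x)1_{\{|z|\le n+a\}}$. At points $|z|\le n$, the convolutions equal $(m^\tau f_t)(\tau^{-z}x)$. Integrate the $p$-th powers over $x$, divide by $(2n+1)^d$, and let $n\to\infty$. The coefficients of $P$ do not enter the constant.

### Part (i)

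Let $\chi$ be smooth, radial and radially nonincreasing on $\mathbb R^k$, equal to 1 for $|y|\le\frac12$ and to 0 for $|y|\ge1$. Put $\chi_j=\chi(2^{-j}\cdot)$ and $\omega_j=\chi_j/\int\chi_j$.

The differences $\omega_j-\omega_{j-1}$, $j\ge2$, form a bounded multiple of an admissible sequence. By Theorem 2 and telescoping, the operator

$$\mathcal Af=\sup_{n\ge1}W^\tau_{\omega_n}|f|$$

is bounded on $L^p(\ell^2)$. If $2^{n-1}\le N<2^n$, then $\omega_{n+k}\gtrsim N^{-k}$ on $[-2^n,2^n]^k$. So $|M_Nf|\lesssim\mathcal Af$, which proves the bound for $M_N$.

Next let $c_j=\int K(\chi_j-\chi_1)$. The function $\chi$ is an average of indicators of balls with radii in $[\frac12,1]$, so (2) gives $|c_j|\le2$. By (1), the functions

$$K_j=K(\chi_j-\chi_{j-1})-c_j\omega_j+c_{j-1}\omega_{j-1}\qquad(j\ge2)$$

form a bounded multiple of an admissible sequence. For $2^{n-1}\le N<2^n$ we have, on $\mathbb Z^k$,

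$$\Big|K1_{[-N,N]^k}-\sum_{j=2}^nK_j\Big|=\big|K(1_{[-N,N]^k}-\chi_n)+K\chi_1+c_n\omega_n\big|\lesssim\omega_{n+k}+\omega_1.$$

Here we used that $1_{[-N,N]^k}-\chi_n$ vanishes for $|y|\le2^{n-1}$ and outside $[-2^n,2^n]^k$. Thus

$$\sup_N|T_Nf|\lesssim\sup_n\Big|\sum_{j=2}^nW^\tau_{K_j}f\Big|+\mathcal Af,$$

and Theorem 2 proves the bound for $T_N$. ∎

### Part (ii)

We first show that $\sum_jm_j^\tau f$ converges almost everywhere, for every admissible sequence and every $f\in L^2(X)$. The maximal functions estimated in (12) have an almost everywhere finite sum over $s$. By dominated convergence in $s$, it suffices to show that $\sum_j\mu_{j,s}^\tau f$ converges almost everywhere for each fixed $s$. By (12) again, it suffices to do so for a dense set of $f$.

The multiplier $\mu_{j,s}$ vanishes on $\Lambda_s$, because $\phi_j(0)=0$. Its support shrinks to $\Lambda_s$ as $j\to\infty$. So if the spectral measure of $f$ gives no mass to $\{0<\operatorname{dist}(\xi,\Lambda_s)<\varepsilon\}$ for some $\varepsilon>0$, the series has only finitely many nonzero terms. Such $f$ are dense in $L^2(X)$ by the spectral theorem.

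Now let $K$ be as in (ii). The sets $\{1\le|y|\le\lambda\}$ and $\{1<|y|_\infty\le\lambda\}$ differ only where $|y|\in[1,\sqrt k]\cup[\lambda,\sqrt k\lambda]$. So (2) holds up to a constant, and part (i) applies. It therefore suffices to prove convergence for $f\in L^1\cap L^\infty$.

Fix an integer $b\ge1$. Let $\vartheta_i$ be the average of $1_{[-t,t]^k}$ over $2^{i/b}\le t\le2^{(i+1)/b}$. The functions $K(\vartheta_i-\vartheta_{i-1})$, $i\ge1$, have integral zero. Along each class of $i$ modulo $b$, they form an admissible sequence after reindexing and division by a constant depending on $b$. Hence $W^\tau_{K\vartheta_i}f$ converges almost everywhere as $i\to\infty$.

For $2^{i/b}\le N<2^{(i+1)/b}$, condition (1) gives

$$|T_Nf-W^\tau_{K\vartheta_i}f|\le\|f\|_\infty\sum_{2^{i/b}<|y|_\infty\le2^{(i+1)/b}}|K(y)|\lesssim\big(b^{-1}+2^{-i/b}\big)\|f\|_\infty.$$

Thus $\limsup_{N,N'\to\infty}|T_Nf-T_{N'}f|\lesssim b^{-1}\|f\|_\infty$ almost everywhere. Letting $b\to\infty$ proves convergence. The limit lies in $L^p$ by part (i). ∎
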